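\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.2em}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\boldsymbol U}
\newcommand{\x}{\boldsymbol x}
\newcommand{\ve}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\widetilde r}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ddt}{\frac{\dif}{\dif t}}

\begin{document}
\title[Compressible Navier-Stokes Equations]{Global Spherically Symmetric Solutions of the Full Compressible Navier-Stokes Equations with Large Data: A Short Proof}
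\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Huang, and Zhu on global weak solutions of the full compressible Navier-Stokes equations in $\R^n$, $n\ge2$, with large, discontinuous, spherically symmetric data. One sequence of annuli replaces two successive limits, and the density is read off from the limiting particle paths. A parabolic equation for the effective viscous flux decouples the derivative estimates for the velocity from those for the internal energy. The proof also shows that the vacuum interface is continuous and that the internal energy is bounded below away from it. For positive bulk viscosity we obtain the whole theorem. For zero bulk viscosity, where the original argument does not apply, we obtain all of it except the explicit rate in one estimate for the Mach number.
\end{abstract}
\maketitle
\tableofcontents

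\section{Introduction}

Let $n\ge2$. The density $\rho$, velocity $\U$, and specific internal energy $e$ of a viscous heat-conducting ideal gas in $\R^n$ obey the full compressible Navier-Stokes system
\begin{equation}\label{CNS}
\begin{cases}
\partial_t\rho+\dv(\rho\U)=0,\\
\partial_t(\rho\U)+\dv(\rho\U\otimes\U)+\nabla P=\dv\mathbb S,\\
\partial_t(\rho E)+\dv\big((\rho E+P)\U\big)=\dv(\mathbb S\U+\kappa\nabla e),
\end{cases}
\end{equation}
where
\[
E=e+\tfrac12|\U|^2,\qquad P=(\gamma-1)\rho e,\qquad
\mathbb S=\mu\big(\nabla\U+(\nabla\U)^\top\big)+\lambda\,\dv\U\,\mathbb I_n .
\]
The coefficients are constants with
\begin{equation}\label{coef}
\gamma>1,\qquad \kappa>0,\qquad \mu>0,\qquad \nu:=\lambda+\tfrac2n\mu\ge0 ,
\end{equation}
and $\nu$ is the bulk viscosity. We put $m=n-1$, $\alpha=\gamma-1$, and $\beta=2\mu+\lambda>0$.

We study solutions $(\rho,\U,e)=(\rho(r,t),u(r,t)\frac{\x}{r},e(r,t))$, $r=|\x|$, with Cauchy data
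\begin{equation}\label{data}
(\rho,\U,e)(\x,0)=\big(\rho_0(r),u_0(r)\tfrac{\x}{r},e_0(r)\big).
\end{equation}
With the notation $\dot z=z_t+uz_r$ and $\D z=z_r+\frac mr z$, system \eqref{CNS} becomes
\begin{equation}\label{rad}
\dot\rho=-\rho\,\D u,\qquad
\rho\dot u=(\beta\D u-P)_r,\qquad
\rho\dot e=\kappa\D(e_r)-P\,\D u+\cQ,
\end{equation}
where $\cQ=2\mu(u_r^2+m\frac{u^2}{r^2})+\lambda(\D u)^2$.

For small data, global solutions of \eqref{CNS} were found by Matsumura-Nishida \cite{MN} in the smooth case and by Hoff \cite{H97} in the discontinuous case. The large-data theory in one dimension goes back to Kazhikhov-Shelukhin \cite{KS}, who bounded the density by means of a representation formula. Their method extends to symmetric flows that stay away from the origin; see Nikolaev \cite{N} for annuli, Fujita-Yashima and Benabidallah \cite{YB} for a free boundary, and Jiang \cite{J} for exterior domains.

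If the origin is included, the known estimates allow a ball of vacuum to open there. Hoff \cite{H92} constructed weak solutions of this kind for isothermal flow, and Hoff-Jenssen \cite{HJ} did so for the full system in a bounded ball; see also Jiang-Jiang-Yin \cite{JJY} for a disc. The Cauchy problem, in which the mass and the energy are infinite, was solved by Chen-Huang-Zhu \cite{CHZ}. We know of no other proof of their theorem, and our aim is to give a much shorter one.

We keep the framework of \cite{HJ,CHZ}: approximation on annuli, the entropy estimate, a density bound of Kazhikhov-Shelukhin type, and energy estimates with time weights and a cut-off carried by the flow. Our estimates for $u^2$ and the total energy also follow \cite{KS}. The savings come from three changes.

First, the derivative estimates in \cite{CHZ} are coupled: the bound for $\dot u$ involves $\dot e$, and conversely. We use instead a parabolic equation for the effective viscous flux, in which the internal energy enters only through $e_r$. The flux is central in the work of Hoff \cite{H97}, and the use of its equation in this way is borrowed from the one-dimensional work of Li \cite{Li}. We then test the equation for $e$ with $e_t$ rather than $\dot e$, which avoids the cubic term $e_r^2\,\D u$.

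Second, the two radii of the annulus go to their limits together. No exterior problem is solved on the way, so no solution has to be extended and no estimate has to be recovered after an intermediate limit.

Third, the limiting density is defined through the limiting particle paths. The continuity equation across the vacuum and the time regularity of the density then reduce to the chain rule. Apart from textbook facts, the only result we quote is the classical existence theorem on a fixed annulus, which is also the starting point of \cite{CHZ}.

In \S\ref{sec:main} we state the theorem and compare it with \cite{CHZ}; Remark \ref{rem:zero} describes the one point, for $\nu=0$, at which we prove less than is stated there. The approximate problems are set up in \S\ref{sec:reform}, the uniform estimates are proved in \S\ref{sec:est}, and the limit is taken in \S\ref{sec:limit}.

\section{Weak Solutions and Main Theorem}\label{sec:main}

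We use the notion of solution from \cite{CHZ}.

\begin{definition}[Weak Solutions]\label{def}
A triple $(\rho,\U,e)$ is a weak solution of \eqref{CNS}--\eqref{data} on $\R^n\times[0,T]$ if the following hold.
\begin{enumerate}
\item There is an upper semi-continuous function $\ul r:[0,T]\to[0,\infty)$, bounded by a constant that depends only on the data and the coefficients, with $\ul r(t)\to0$ as $t\searrow0$. The fluid region is $\cF=\{(\x,t):|\x|>\ul r(t),\ 0\le t\le T\}$.
\item The set $\cF\cap\{0<t<T\}$ is open, $\rho\in L^\infty_{\rm loc}(\cF)$, and $\rho=0$ a.e.\ outside $\cF$. The pair $(\U,e)$ is locally H\"older continuous in $\cF\cap\{t>0\}$, and $\nabla\U,\nabla e\in L^2_{\rm loc}(\cF)$.
\item For all $\Phi\in C^1_{\rm c}(\R^n\times[0,T])$ and $t\in[0,T]$,
\begin{equation}\label{wmass}
\int_{\R^n}\rho\Phi\,\dif\x\Big|_0^t=\int_0^t\!\!\int_{\R^n}\rho(\Phi_t+\U\cdot\nabla\Phi)\,\dif\x\dif s .
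\end{equation}
\item If moreover $\operatorname{supp}\Phi\Subset\cF$, then, for $i=1,\dots,n$,
\begin{align}
\int_{\R^n}\rho U^i\Phi\,\dif\x\Big|_0^t
&=\int_0^t\!\!\int_{\R^n}\big\{\rho U^i(\Phi_t+\U\cdot\nabla\Phi)+P\,\partial_i\Phi\notag\\
&\hspace{22mm}-\mu\nabla U^i\cdot\nabla\Phi-(\mu+\lambda)\dv\U\,\partial_i\Phi\big\}\,\dif\x\dif s,\label{wmom}\\
\int_{\R^n}\rho E\Phi\,\dif\x\Big|_0^t
&=\int_0^t\!\!\int_{\R^n}\big\{\rho E\Phi_t+\big((\rho E+P)\U-\mathbb S\U-\kappa\nabla e\big)\cdot\nabla\Phi\big\}\,\dif\x\dif s.\label{wen}
\end{align}
\end{enumerate}
The values at time $0$ are those of \eqref{data}, and products containing $\rho$ vanish outside $\cF$.
\end{definition}

Let $\psi(\zeta)=\zeta-1-\log\zeta$, $G(\zeta)=1-\zeta+\zeta\log\zeta=\zeta\psi(1/\zeta)$, and $\sigma(t)=\min\{1,t\}$. Let $\psi_-^{-1}$ be the inverse of $\psi|_{(0,1]}$. Constants written $C_0$ depend only on $\gamma,\mu,\lambda,\kappa,n$ and the number $C_*$ below. Constants $C(T)$ may depend also on $T$, and constants $C(\ve)$ on both $T$ and $\ve$.

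\begin{theorem}[Main Theorem]\label{thm:main}
Assume \eqref{coef}, and let the data satisfy
\begin{equation}\label{init}
\begin{gathered}
e_0\ge C_*^{-1},\qquad C_*^{-1}\le\rho_0\le C_*,\\
\int_0^\infty\Big(\rho_0\big(\tfrac12u_0^2+\psi(e_0)\big)+\alpha G(\rho_0)+|(\rho_0-1,u_0^2,e_0-1)|^2\Big)r^m\dif r\le C_* .
\end{gathered}
\end{equation}
Then, for every $T>0$, problem \eqref{CNS}--\eqref{data} has a spherically symmetric weak solution with the following properties.
\begin{enumerate}
\item For all $t\in[0,T]$ and all bounded measurable sets $S\subset\R^n$,
\begin{equation}\label{energy}
\int_{\R^n}\big(\tfrac12\rho|\U|^2+G(\rho)\big)\dif\x\le C_0,\qquad \int_S\rho e\,\dif\x\le C_0(1+|S|).
\end{equation}
For all $\eta\in(0,1)$,
\begin{align}
\int_0^T\sup_{|\x|\ge\ul r(t)+\eta}|\log e|\,\dif t&\le
\begin{cases}C(T)\big(1+\sqrt{|\log\eta|}\big)&\text{if }n=2,\\ C(T)\,\eta^{\frac{2-n}2}&\text{if }n\ge3,\end{cases}\label{log}\\
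\int_0^T\sup_{|\x|\ge\ul r(t)+\eta}\frac{|\U|}{\sqrt e}\,\dif t&\le C(T)\big(\eta^{\frac{2-n}2}+\eta^{2-n}\big)\qquad\text{if }\nu>0.\label{mach}
\end{align}
If $\nu=0$, the left side of \eqref{mach} is finite for every $\eta$.

\item There is a continuous function $\tr:[0,\infty)\times[0,T]\to[0,\infty)$, strictly increasing in its first variable, with $\tr(0,t)=\ul r(t)$. For all $y>0$ and $t\in[0,T]$,
\begin{gather}
\int_{\ul r(t)}^{\tr(y,t)}\rho\,r^m\dif r=y,\qquad
\tr(y,t)=\tr_0(y)+\int_0^tu(\tr(y,s),s)\,\dif s,\label{path}\\
ny\,\psi_-^{-1}\big(\tfrac{C_0}y\big)\le\tr^{\,n}(y,t)\le C_0(1+y),\label{rbd}
\end{gather}
where $\tr_0$ is defined by $\int_0^{\tr_0(y)}\rho_0\,r^m\dif r=y$.

\item Let $\ve\in(0,1]$ and $\cF_\ve(t)=\{\x:|\x|\ge\tr(\ve,t)\}$. For $y_1,y_2\ge\ve$ and $t_1,t_2\in[0,T]$,
\begin{equation}\label{rlip}
|\tr(y_1,t_1)-\tr(y_2,t_2)|\le C(\ve)\big(|y_1-y_2|+|t_1^{3/4}-t_2^{3/4}|\big).
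\end{equation}
For all $t\in(0,T]$ and a.e.\ $\x\in\cF_\ve(t)$,
\begin{equation}\label{point}
C(\ve)^{-1}\le\rho\le C(\ve),\quad |\U|\le C(\ve)\sigma^{-\frac14},\quad C(\ve)^{-1}\le e\le C(\ve)\sigma^{-\frac12}.
\end{equation}
Moreover,
\begin{equation}\label{sob}
\begin{aligned}
&\sup_{0\le t\le T}\int_{\cF_\ve(t)}\big|(\rho-1,|\U|^2,e-1,\sqrt\sigma\nabla\U,\sigma\nabla e)\big|^2\dif\x\\
&\quad+\int_0^T\!\!\int_{\cF_\ve(t)}\big|(\nabla\U,(\U\cdot\nabla)\U,\nabla e,\sqrt\sigma\,\U_t,\sigma e_t)\big|^2\dif\x\dif t\le C(\ve).
\end{aligned}
\end{equation}
For $(z,q)=(\U,\frac12)$ and $(z,q)=(e,1)$,
\begin{equation}\label{holder}
\begin{aligned}
\sigma^q(t)\,|z(\x,t)-z(\x',t)|&\le C(\ve)|\x-\x'|^{\frac12},\\
\sigma^q(t_1)\,|z(\x,t_1)-z(\x,t_2)|&\le C(\ve)|t_2-t_1|^{\frac14},
\end{aligned}
\end{equation}
the first if $t>0$ and $\x,\x'\in\cF_\ve(t)$, the second if $0<t_1<t_2\le T$ and $\x\in\cF_\ve(t)$ for all $t\in[t_1,t_2]$. Finally, $\rho^{(\ve)}=\rho\,\mathbf 1_{\cF_\ve(t)}$ belongs to $C([0,T];H^{-1}(B_L))$ for every ball $B_L=\{|\x|<L\}$, and
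\begin{equation}\label{Hm1}
\|\rho^{(\ve)}(\cdot,t_1)-\rho^{(\ve)}(\cdot,t_2)\|_{H^{-1}(B_L)}\le C(\ve)|t_1-t_2|
\end{equation}
with a constant independent of $L$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
For $\nu>0$ this contains \cite[Theorem 2.1]{CHZ}, with the function $g$ there equal to the identity. Two conventions have been made explicit. H\"older continuity is meant for $t>0$, since the data may be discontinuous. The mass in \eqref{path} is measured with $r^m\dif r$, as the definition of $\tr_0$ requires.

The continuity of $\tr$ up to $y=0$ is part of the statement in \cite{CHZ}, but Lemma 6.2 there gives it only for $y>0$, with $\ul r$ upper semi-continuous. We prove it in full. (For a disc, a H\"older continuous interface is asserted in \cite{JJY}.) The lower bound for $e$ in \eqref{point} replaces the assertion $e>0$ of \cite{CHZ}.
\end{remark}

\begin{remark}\label{rem:zero}
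In \cite{CHZ}, estimate \eqref{mach} is stated for $n=2,3$ and all $\nu\ge0$. We do not prove this rate for $\nu=0$, and we do not know whether it holds. The argument of \cite{CHZ} does not cover that case: Lemmas 4.3 and 5.11 there bound $(\D u)^2/e$ and $u^2/(r^2e)$ by the dissipation $\cQ/e$, which for $\nu=0$ vanishes wherever $u$ is a multiple of $r$. Every other assertion of \cite[Theorem 2.1]{CHZ} is proved below for $\nu=0$ as well.
\end{remark}

\section{Strategy and Reformulation}\label{sec:reform}

We solve \eqref{rad} on the annuli $j^{-1}<r<j$ and estimate the solutions, uniformly in $j$, outside the sphere that encloses mass $\ve$. The estimates come in the order $\rho$, $u$, $(u^2,e)$, $u_r$, $e_r$, and each uses only the earlier ones. In the limit $j\to\infty$, the particle paths and $(u,e)$ converge locally uniformly. Weak convergence is enough for $(\rho,u_r,e_r)$, because the weak forms are linear in these three quantities.

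\subsection{The approximate problems on annuli}
Multiply $(\rho_0-1,u_0,e_0-1)$ by the indicator function of $[2/j,j-1]$, mollify at a sufficiently small scale, and add $(1,0,1)$. This gives smooth data $(\rho_0^j,u_0^j,e_0^j)$ that equal $(1,0,1)$ outside a compact subset of $(j^{-1},j)$, obey the pointwise bounds in \eqref{init}, and satisfy
\begin{equation}\label{dataconv}
\|(\rho_0^j-\rho_0,\,u_0^j-u_0,\,e_0^j-e_0)\|_{L^2(r^m\dif r)}+\|u_0^j-u_0\|_{L^4(r^m\dif r)}\le j^{-1}.
\end{equation}
Since $G(\zeta)\le(\zeta-1)^2$ and $\psi(\zeta)\le(\zeta-1)^2/\zeta$, the integral in \eqref{init} is at most $C_0$ for these data. We apply the following classical theorem with $a=j^{-1}$ and $b=j$.

\begin{theorem}[see \cite{N,YB,J}]\label{thm:ann}
Assume \eqref{coef} and $0<a<b<\infty$. Take smooth data on $[a,b]$, with positive density and internal energy, that equal $(1,0,1)$ near the endpoints. Then \eqref{rad}, with $u=e_r=0$ at $r=a,b$, has a smooth solution on $[a,b]\times[0,\infty)$ with $\rho,e>0$.
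\end{theorem}

This is the result quoted in \cite[Theorem 3.2]{CHZ}, combined with standard parabolic regularity. It gives no uniformity in $a$ or $b$. Remark \ref{rem:cont} recovers it from local existence.

Until \S\ref{sec:limit} we drop the index $j$ and write $\int z=\int_a^bz\,r^m\dif r$. We shall use
\[
\ddt\int\rho z=\int\rho\dot z,\qquad \ddt\int z=\int(\dot z+z\,\D u),
\]
and $\int z_1\D z_2=-\int z_2(z_1)_r$ when $z_1z_2$ vanishes at $a$ and $b$.

\subsection{The mass coordinate and the effective viscous flux}
The mass coordinate is $y=\int_a^r\rho\,s^m\dif s\in[0,K]$. The total mass $K$ is constant in time and tends to infinity with $j$. Let $r(y,t)$ be the inverse function and $v=1/\rho$. Then
\begin{equation}\label{lag}
\partial_tr(y,t)=u,\qquad r^n(y,t)=a^n+n\int_0^yv\,\dif y',\qquad \dif y=\rho\,r^m\dif r,
\end{equation}
and $\dot z$ is the time derivative of $z$ at fixed $y$. We view functions as depending on $(r,t)$ or on $(y,t)$, as convenient. Set
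\[
F=\beta\D u-P+\alpha=\beta u_r+f,\qquad f=\beta m\frac ur-(P-\alpha),\qquad w=e-1+\tfrac12u^2 .
\]
Thus $F$ is the effective viscous flux, normalized to vanish at the state $(1,0,1)$.

\begin{lemma}\label{lem:id}
We have $\cQ=\nu(\D u)^2+\frac{2m\mu}n(u_r-\frac ur)^2$ and
\begin{align}
\rho\dot u&=F_r,\label{equ}\\
\rho\dot w&=\D(\kappa w_r+g),& g&=(\beta-\kappa)uu_r+(f-\alpha)u-2m\mu\frac{u^2}r,\label{eqw}\\
\dot F+\gamma F\,\D u&=\D(\beta vF_r+h),& h&=\alpha\gamma u-\alpha\kappa e_r+m(\beta+2\alpha\mu)\frac{u^2}r.\label{eqF}
\end{align}
The fluxes $\kappa w_r+g$ and $\beta vF_r+h$ vanish at $r=a,b$.
\end{lemma}

\begin{proof}
Equation \eqref{equ} is the second equation of \eqref{rad}. The identities
\[
u_r^2+m\frac{u^2}{r^2}=\frac1n(\D u)^2+\frac mn\Big(u_r-\frac ur\Big)^2=(\D u)^2-m\D\Big(\frac{u^2}r\Big)
\]
give the formula for $\cQ$ and turn the third equation into
\begin{equation}\label{eqe}
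\rho\dot e=(F-\alpha)\D u+\D\Big(\kappa e_r-2m\mu\frac{u^2}r\Big).
\end{equation}
Adding $\rho u\dot u=uF_r$ gives \eqref{eqw}. Next, $(\D u)^{\displaystyle\cdot}=\D\dot u-u_r^2-m\frac{u^2}{r^2}$ and $\dot P=\alpha\rho\dot e-P\D u$, so
\[
\dot F=\beta\D\Big(vF_r+m\frac{u^2}r\Big)-(F-\alpha)\D u-\alpha\rho\dot e .
\]
Inserting \eqref{eqe} gives \eqref{eqF}. On the boundary $u=e_r=0$, and hence $F_r=\rho\dot u=0$.
\end{proof}

\section{The Uniform A-Priori Estimates}\label{sec:est}

We take $j$ so large that $K\ge2$ and $b\ge r(1,t)+1$ for all $t$. The second condition can be met by (i) below, whose proof uses neither. No constant depends on $j$.

\begin{theorem}\label{thm:est}
For $\ve\in(0,1]$, the approximate solutions satisfy the following on $[0,T]$.
\begin{enumerate}
\item The function $r(y,t)$ obeys \eqref{rbd}, and
\begin{equation}\label{entropy}
\sup_t\int\rho\big(\tfrac12u^2+\psi(e)+\alpha\psi(v)\big)+\int_0^T\!\!\int\Big(\kappa\frac{e_r^2}{e^2}+\frac{\cQ}e\Big)\dif t\le C_0 .
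\end{equation}
\item $C(\ve)^{-1}\le\rho\le C(\ve)$ for $y\ge\ve$, and $\int_0^T\max_{y\ge\ve}e\,\dif t\le C(\ve)$.
\item The following quantities are at most $C(\ve)$:
\[
\sup_t\int_{y\ge\ve}\big|(\rho-1,u,u^2,e-1,\sqrt\sigma u_r,\sigma e_r)\big|^2,\qquad
\int_0^T\!\!\int_{y\ge\ve}\big|(u_r,uu_r,e_r,\sqrt\sigma u_t,\sigma e_t)\big|^2\dif t .
\]
\item The bounds \eqref{point} and \eqref{holder}, with $r(\ve,t)$ in place of $\tr(\ve,t)$, hold in the region $r\le b-\sqrt T$; the bounds \eqref{point} hold up to $r=b$.
\item The bounds \eqref{log} and \eqref{mach} hold with the suprema taken over $\eta\le r\le b$, if $a\le\eta<1$.
\end{enumerate}
\end{theorem}

\subsection{The entropy estimate}
\begin{proof}[Proof of Theorem {\rm\ref{thm:est}(i)}]
Since $\rho\dot v=\D u$, equations \eqref{rad} and \eqref{eqw} give
\[
\rho\big(w-\log e+\alpha\psi(v)\big)^{\displaystyle\cdot}=\D(\kappa w_r+g+\alpha u)-\frac{\kappa\D(e_r)+\cQ}e .
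\]
Integration yields \eqref{entropy}. By Jensen's inequality, the mean of $v$ over $[0,y]$ is at least $\psi_-^{-1}(C_0/y)$. Also $\zeta\le2\psi(\zeta)+2$ for all $\zeta>0$. With \eqref{lag}, these two facts give \eqref{rbd}.
\end{proof}

In the same way, for every interval $I\subset[0,K]$ of length one,
\begin{equation}\label{unit}
C_0^{-1}\le\int_Iv\,\dif y\le C_0,\qquad \int_Ie\,\dif y\le C_0,\qquad \min_I|\log e|\le C_0 .
\end{equation}
We write $H(t)=\int e_r^2/e^2$, so that $\int_0^TH\,\dif t\le C_0$.

\subsection{Pointwise bounds of the density}
Define, at fixed $y$,
\[
A(y,t)=\exp\Big\{-\frac1\beta\int_0^t\big(F(y,\tau)-\alpha\big)\dif\tau\Big\}.
\]
The definition of $F$ says that $\beta\dot v=(F-\alpha)v+\alpha e$. Hence, for any times $s$ and $t$,
\begin{equation}\label{rep}
(Av)(y,t)=(Av)(y,s)+\frac\alpha\beta\int_s^t(Ae)(y,\tau)\,\dif\tau .
\end{equation}
By \eqref{equ}, $\partial_yF=r^{-m}\dot u=(r^{-m}u)^{\displaystyle\cdot}+mr^{-n}u^2$. Integrate this in $y$ and in time, and use $\int_0^Ku^2\dif y\le C_0$. If $I$ has length at most one and $r\ge\eta>0$ on $I$ between the times $s$ and $t$, we obtain
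\begin{equation}\label{osc}
\operatorname*{osc}_{I}\,\log\frac{A(\cdot,s)}{A(\cdot,t)}\le C_0\big(\eta^{-m}+T\eta^{-n}\big).
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{thm:est}(ii)}]
Let $I\subset[\ve,K]$ have length one, and write $C=C(\ve)$. By \eqref{rbd}, $r\ge C^{-1}$ on $I$. Since $A(\cdot,0)=1$, \eqref{osc} shows that $C^{-1}Y\le A\le Y$ on $I$, where $Y(t)=\max_IA(\cdot,t)$. Integrate \eqref{rep}, with $s=0$, over $I$. By \eqref{unit},
\[
C^{-1}\le Y(t)\le C\Big(1+\int_0^tY\,\dif\tau\Big).
\]
Gr\"onwall's inequality gives $C^{-1}\le A\le C$ on $I$, and \eqref{rep} then gives
\begin{equation}\label{v}
C^{-1}\le v(y,t)\le C\Big(1+\int_0^te(y,\tau)\,\dif\tau\Big)\qquad\text{for }y\in I.
\end{equation}
By the Cauchy-Schwarz inequality,
\[
\big(\operatorname*{osc}_I\sqrt e\,\big)^2\le\Big(\int_{r(I,t)}\frac{|e_r|}{\sqrt e}\,\dif r\Big)^2\le H\int_Ie\,v\,r^{-2m}\dif y\le CH\max_Iv .
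\]
With \eqref{unit}, this gives $\max_Ie\le C+CH\max_Iv$. Insert this bound in \eqref{v} and apply Gr\"onwall's inequality again. We find $v\le C$ and $e\le C(1+H)$ on $I$, with constants independent of $I$.
\end{proof}

The same formulas control the volume of a layer, however small its mass, as long as the layer stays away from the origin. This will give the continuity of the interface.

\begin{lemma}\label{lem:vol}
For $\eta>0$ there is $\Gamma=\Gamma(\eta,T,C_0)$ with the following property. If $0<y_1<y_2\le1$ and $r(y_1,\cdot)\ge\eta$ between the times $s$ and $t$, in either order, then
\begin{equation}\label{vol}
r^n(y_2,t)-r^n(y_1,t)\le\Gamma\big(r^n(y_2,s)-r^n(y_1,s)+|t-s|\big).
\end{equation}
\end{lemma}

\begin{proof}
We have just seen that $C(T)^{-1}\le A(1,\cdot)\le C(T)$. By \eqref{osc} with $I=[y_1,1]$, we have $A(y,\tau)\le\Gamma A(y,t)$ for $y\in I$ and $\tau$ between $s$ and $t$. So \eqref{rep} gives $v(y,t)\le\Gamma\big(v(y,s)+|\int_s^te\,\dif\tau|\big)$. Integrate over $[y_1,y_2]$ and use \eqref{lag} and \eqref{unit}.
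\end{proof}

\subsection{Exterior energy estimates}\label{sub:energy}
Let $\chi=\chi(y)\in[0,1]$ be smooth, with $\chi=0$ for $y\le\ve/2$ and $\chi=1$ for $y\ge\ve$. Write $C=C(\ve)$. Then $\dot\chi=0$ and $|\chi_r|=|\chi'|\rho r^m\le C$. We denote by $\|\cdot\|$ and $\|\cdot\|_\infty$ the norms of $L^2(r^m\dif r)$ and $L^\infty$ on $\{y\ge\ve/2\}$. On this set $\rho$, $v$, and $1/r$ are at most $C$, and the one-dimensional Sobolev inequality gives
\begin{equation}\label{1d}
\|z\|_\infty^2\le C\|z\|\big(\|z\|+\|z_r\|\big).
\end{equation}
The letter $\Lambda$ denotes any function $\Lambda(t)\ge0$ with $\int_0^T\Lambda\,\dif t\le C$. Each step below yields a bound on $\{y\ge\ve\}$ for every $\ve$, so later steps may use that bound on $\{y\ge\ve/2\}$.

\begin{proof}[Proof of Theorem {\rm\ref{thm:est}(iii)}]
Parts (i) and (ii), with the inequality $(\zeta-1)^2\le2\max\{1,\zeta\}\psi(\zeta)$, give
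\[
\|u\|+\|\rho-1\|\le C,\qquad \|e-1\|^2\le C(1+\|e\|_\infty)\le\Lambda .
\]
Also $|f|\le C(|u|+|\rho-1|+|e-1|)$, so $\|f\|^2\le\Lambda$.

\smallskip
1. \emph{The velocity.} For $p=2,4$, multiply \eqref{equ} by $\chi^2u^{p-1}$ and integrate:
\[
\frac1p\ddt\int\rho\chi^2u^p=-\int(\beta u_r+f)\Big((p-1)\chi^2u^{p-2}u_r+\chi\big(2\chi_r+\tfrac mr\chi\big)u^{p-1}\Big).
\]
By Young's inequality,
\begin{equation}\label{up}
\frac1p\ddt\int\rho\chi^2u^p+\frac\beta2\|\chi u^{\frac p2-1}u_r\|^2\le C\|\chi u^{\frac p2-1}f\|^2+C\|u^{\frac p2}\|^2 .
\end{equation}
For $p=2$ the right side is at most $\Lambda$. With \eqref{1d}, we conclude that
\begin{equation}\label{step1}
\|u_r\|^2+\|u\|_\infty^2+\|u^2\|^2+\|w\|^2\le\Lambda .
\end{equation}

\smallskip
2. \emph{The total energy.} Multiplying \eqref{eqw} by $\chi^2w$ gives, in the same way,
\[
\frac12\ddt\int\rho\chi^2w^2+\frac\kappa2\|\chi w_r\|^2\le C\|\chi g\|^2+C\|w\|^2\le C\|\chi uu_r\|^2+C\|\chi uf\|^2+\Lambda .
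\]
Add a large multiple of \eqref{up} with $p=4$, to absorb $\|\chi uu_r\|^2$. By \eqref{step1},
\[
\|\chi uf\|^2\le\|u\|_\infty^2\|\chi f\|^2\le\Lambda\Big(1+\int\rho\chi^2(w^2+u^4)\Big).
\]
Gr\"onwall's inequality, the bounds on the data, and \eqref{1d} now give
\begin{equation}\label{step2}
\|u^2\|+\|e-1\|+\|f\|\le C,\qquad \|uu_r\|^2+\|e_r\|^2+\|e\|_\infty^2\le\Lambda .
\end{equation}
In particular, $\|F\|^2+\|h\|^2+\|f\|_\infty^2\le\Lambda$.

\smallskip
3. \emph{The effective viscous flux.} Multiply \eqref{eqF} by $\chi^2F$ and integrate by parts:
\[
\frac12\ddt\|\chi F\|^2=\Big(\gamma-\frac12\Big)\int u\,(\chi^2F^2)_r-\int(\beta vF_r+h)(\chi^2F)_r .
\]
By Young's inequality,
\[
\ddt\|\chi F\|^2+C^{-1}\|\chi F_r\|^2\le C\|u\|_\infty^2\|\chi F\|^2+C\big(\|F\|^2+\|h\|^2\big).
\]
Multiply by $\sigma$. Since $\sigma(0)=0$ and $\sigma'\|\chi F\|^2\le\Lambda$, Gr\"onwall's inequality gives $\sigma\|F\|^2\le C$ and $\sigma\|F_r\|^2\le\Lambda$. Hence $\sigma\|F\|_\infty^2\le\Lambda$ by \eqref{1d}. Now $\beta u_r=F-f$, $u_t=vF_r-uu_r$, and $|\nabla\U|^2=u_r^2+m\frac{u^2}{r^2}$. Therefore
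\begin{equation}\label{step3}
\sigma\|\nabla\U\|^2\le C,\qquad \sigma\|u_t\|^2+\sigma\|\nabla\U\|_\infty^2\le\Lambda .
\end{equation}

\smallskip
4. \emph{The internal energy.} Write the last equation of \eqref{rad} as $\rho e_t-\kappa\D(e_r)=k-\rho ue_r$, where $k=\cQ-P\D u$. By \eqref{step2} and \eqref{step3},
\[
\sigma^2\|k\|^2\le C\sigma\big(\|e\|_\infty^2+\|\nabla\U\|_\infty^2\big)\cdot\sigma\|\nabla\U\|^2\le\Lambda .
\]
Multiply the equation by $\chi^2e_t$ and use $\chi_t=-u\chi_r$:
\begin{align*}
\frac\kappa2\ddt\|\chi e_r\|^2+\int\rho\chi^2e_t^2
&=\int\chi^2(k-\rho ue_r)e_t-\kappa\int\chi\chi_re_r(2e_t+ue_r)\\
&\le\frac12\int\rho\chi^2e_t^2+C\|u\|_\infty^2\|\chi e_r\|^2+C\big(\|k\|^2+\|e_r\|^2\big).
\end{align*}
Multiply by $\sigma^2$ and apply Gr\"onwall's inequality. This gives $\sigma^2\|e_r\|^2\le C$ and $\sigma^2\|e_t\|^2\le\Lambda$.
\end{proof}

\subsection{Pointwise bounds of the velocity and internal energy}
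We keep the notation of \S\ref{sub:energy}.

\begin{proof}[Proof of Theorem {\rm\ref{thm:est}(iv)}]
1. \emph{Upper bounds and continuity.} Part (iii) and \eqref{1d} give $\|u\|_\infty^2\le C\sigma^{-1/2}$ and $\|e-1\|_\infty^2\le C\sigma^{-1}$. Let $(z,q)=(u,\frac12)$ or $(e,1)$. Since $\sigma^q\|z_r\|\le C$, we have $\sigma^q|z(r,t)-z(r',t)|\le C|r-r'|^{1/2}$. The spatial estimate for $\U$ follows, because $\sigma^{1/2}|u|\le C$ and $\x/|\x|$ is bounded and Lipschitz on $\{|\x|\ge C^{-1}\}$. For the estimate in time, compare $z(r,t_1)$ and $z(r,t_2)$ with their means over $[r,r+\ell]$, where $\ell=\sqrt{t_2-t_1}$:
\[
\sigma^q(t_1)|z(r,t_1)-z(r,t_2)|\le C\ell^{\frac12}+\frac1\ell\int_{t_1}^{t_2}\!\!\int_r^{r+\ell}\sigma^q|z_t|\,\dif r'\dif t\le C\ell^{\frac12}.
\]

2. \emph{The lower bound of $e$.} Let $R(t)=r(\ve/2,t)$. Write $\D u=(u_r-\frac ur)+n\frac ur$ and use the formula for $\cQ$ in Lemma \ref{lem:id}. For $r\ge R(t)$ we get
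\[
\rho\dot e-\kappa\D(e_r)\ge-CP^2-nP\frac{|u|}r\ge-\Lambda_1e,\qquad \Lambda_1=C\big(\|e\|_\infty+\|u\|_\infty\big).
\]
Fix a smooth nondecreasing function $\theta$ with $\theta(\xi)=\xi$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$, so that $|\theta''|\le C\theta$. Put $\ul e=\delta(t)\,\theta^2(r-R(t))$ with $\delta>0$. Since $|R'|\le\|u\|_\infty$,
\[
\rho\dot{\ul e}-\kappa\D(\ul e_r)\le\rho\delta'\theta^2+\delta\big\{C(1+\|u\|_\infty)\theta\theta'-2\kappa\theta'^2+C\theta^2\big\}\le\Big(\rho\frac{\delta'}\delta+\Lambda_2\Big)\ul e,
\]
where $\Lambda_2=C(1+\|u\|_\infty^2)$. Choose $\delta(0)=C_*^{-1}$ and $\delta'=-\|v\|_\infty(\Lambda_1+\Lambda_2)\delta$; then $\delta\ge C^{-1}$. The difference $z=\ul e-e$ satisfies $\rho\dot z-\kappa\D(z_r)\le-\Lambda_1z$. Moreover $z\le0$ at $t=0$ and at $r=R(t)$, and $z_r=0$ at $r=b$. Multiplying by the positive part $z_+$ shows that $\int_{r\ge R}\rho z_+^2$ does not increase, so $e\ge\ul e$. Finally, $r(\ve,t)-R(t)=\int_{\ve/2}^\ve vr^{-m}\dif y\ge C^{-1}$. Hence $e\ge C^{-1}$ for $y\ge\ve$.
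\end{proof}

\begin{remark}\label{rem:cont}
On a fixed annulus, the arguments above work with $\ve=0$ and $\chi=\sigma=\theta=1$, with constants depending on $a$, $b$, and the smooth data. They bound $v$, $1/v$, $1/e$, and the $H^1$ norms of $u$ and $e$ on bounded time intervals. Differentiating \eqref{rep} in $y$ bounds the $H^1$ norm of $v$. These quantities control the life span of a local solution, as in the one-dimensional theory \cite[Chapter 2]{AKM}. So for the annuli used here, Theorem \ref{thm:ann} follows from local existence for every $n\ge2$ and $\nu\ge0$.
\end{remark}

\subsection{Estimates at a fixed distance from the origin}
\begin{proof}[Proof of Theorem {\rm\ref{thm:est}(v)}]
Let $r\ge\eta$ have mass coordinate $y$. Take a unit interval $I\subset[1,K]$ containing $\max\{y,1\}$. By \eqref{unit}, there is $r'\in r(I,t)$ with $|\log e(r',t)|\le C_0$. By \eqref{rbd} and \eqref{unit}, we have $r(1,t)\le C_0$ and $\int_{r(I,t)}s^{-m}\dif s=\int_Ivr^{-2m}\dif y\le C_0$. Thus
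\[
|\log e(r,t)|\le C_0+H^{\frac12}\Big|\int_r^{r'}s^{-m}\dif s\Big|^{\frac12}\le C_0+H^{\frac12}\Big(C_0+\int_\eta^1s^{-m}\dif s\Big)^{\frac12}.
\]
Integration in time gives \eqref{log}.

If $\nu>0$, then $u_r^2+\frac{u^2}{r^2}\le C_0\cQ$ by Lemma \ref{lem:id}. Since $u(b,t)=0$, integrating the derivative of $u/(r\sqrt e)$ from $r$ to $b$ gives
\[
\frac{|u|}{\sqrt e}(r,t)\le r\int_r^b\Big(\frac{|u_s-u/s|}{s\sqrt e}+\frac{|u|}{2s\sqrt e}\,\frac{|e_s|}e\Big)\dif s
\le C_0\Big(r^{\frac{2-n}2}+r^{2-n}H^{\frac12}\Big)\Big(\int\frac{\cQ}e\Big)^{\frac12}.
\]
By \eqref{entropy}, this implies \eqref{mach}.
\end{proof}

\section{Global Weak Solutions in the Whole Space}\label{sec:limit}

We restore the index $j$, pass to subsequences without relabelling, and prove Theorem \ref{thm:main}.

\subsection{Particle paths and the vacuum interface}

\begin{lemma}\label{lem:path}
The paths $r_j$ converge locally uniformly on $(0,\infty)\times[0,T]$ to a function $\tr$ that satisfies \eqref{rbd}, \eqref{rlip}, $\tr(\cdot,0)=\tr_0$, and
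\begin{equation}\label{bilip}
C(\ve)^{-1}\le\partial_y(\tr^{\,n})\le C(\ve)\qquad\text{for }y\ge\ve .
\end{equation}
With $\tr(0,t)=\ul r(t):=\inf_{y>0}\tr(y,t)$, the function $\tr$ is continuous on $[0,\infty)\times[0,T]$. Moreover, $\ul r(0)=0$ and $\ul r\le C_0$.
\end{lemma}

\begin{proof}
For $y\ge\ve$ we have $\partial_y(r_j^n)=nv_j$, $\partial_yr_j=v_jr_j^{-m}\le C(\ve)$, and $|\partial_tr_j|\le C(\ve)t^{-1/4}$. So $r_j$ satisfies \eqref{rbd}, \eqref{rlip}, and \eqref{bilip}, and the Arzel\`a-Ascoli theorem gives a limit with the same properties. By \eqref{dataconv}, $\tr(\cdot,0)=\tr_0$. Hence $\ul r(0)=0$, and $\ul r\le C_0$ by \eqref{rbd}.

As an infimum of continuous functions, $\ul r$ is upper semi-continuous. To prove lower semi-continuity, let $\ul r(t_0)>\eta>0$. Lemma \ref{lem:vol} passes to the limit: \eqref{vol} holds for $\tr$, with $\Gamma=\Gamma(\eta/2,T,C_0)$, whenever $\tr(y_1,\cdot)\ge\eta$ between $s$ and $t$. Choose $y_2\in(0,1]$ so small that
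\begin{equation}\label{trap}
\tr^{\,n}(y_2,t)-\eta^n>\Gamma\big(\tr^{\,n}(y_2,t_0)-\ul r^n(t_0)+|t-t_0|\big)
\end{equation}
at $t=t_0$. Then \eqref{trap} holds on a closed interval $J$ that is a neighbourhood of $t_0$ in $[0,T]$. Suppose that a path $\tr(y_1,\cdot)$ with $0<y_1<y_2$ takes the value $\eta$ in $J$, and let $t$ be such a time closest to $t_0$. Then \eqref{vol} with $s=t_0$ contradicts \eqref{trap}. Hence $\ul r\ge\eta$ on $J$, and $\ul r$ is continuous. By Dini's theorem, $\tr(y,\cdot)\to\ul r$ uniformly as $y\searrow0$.
\end{proof}

This proves Definition \ref{def}(i) and shows that $\cF$ is relatively open. Let $M(\cdot,t)$ be the inverse of $\tr(\cdot,t)$, extended by $0$ to $r\le\ul r(t)$. It is continuous in $(r,t)$, and we define
\[
\rho=r^{-m}\partial_rM .
\]
Then $\rho(\cdot,0)=\rho_0$ and $\rho=0$ outside $\cF$. By \eqref{bilip}, $C(\ve)^{-1}\le\rho\le C(\ve)$ a.e.\ in $\cF_\ve(t)$. The substitution $r=\tr(y,t)$ gives
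\begin{equation}\label{push}
\int_{\tr(\ve,t)}^\infty\rho\,\phi\,r^m\dif r=\int_\ve^\infty\phi(\tr(y,t))\,\dif y
\end{equation}
for $\ve>0$ and $\phi\ge0$, and for $\ve=0$ by monotone convergence. This contains the first identity in \eqref{path}.

\subsection{Compactness in the fluid region}

By Lemma \ref{lem:path}, every compact subset of $\cF$ lies in $\{r\ge\tr(\ve,t)\}$ for some $\ve>0$. Every bounded part of the latter set lies in $\{r_j(\ve/2,t)\le r\le j-\sqrt T\}$ for large $j$. So Theorem \ref{thm:est} applies there.

\begin{lemma}\label{lem:comp}
The pair $(u_j,e_j)$ converges locally uniformly in $\cF\cap\{t>0\}$ to a pair $(u,e)$. For every $t>0$ and every compact interval $J\subset(\ul r(t),\infty)$,
\[
\rho_j(\cdot,t)\overset{*}{\rightharpoonup}\rho(\cdot,t)\ \text{ in }L^\infty(J),\qquad
(\partial_ru_j,\partial_re_j)(\cdot,t)\rightharpoonup(u_r,e_r)(\cdot,t)\ \text{ in }L^2(J).
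\]
With $(u,e)(\cdot,0)=(u_0,e_0)$, the limit satisfies Definition {\rm\ref{def}(ii)} and \eqref{energy}--\eqref{holder}.
\end{lemma}

\begin{proof}
1. \emph{Convergence.} The uniform convergence follows from Theorem \ref{thm:est}(iv) and the Arzel\`a-Ascoli theorem. The derivatives then converge weakly, because they are bounded in $L^2$ by Theorem \ref{thm:est}(iii). This applies at each time to the $r$-derivatives, and locally in $\cF\cap\{t>0\}$ to the $t$-derivatives.

Let $M_j(\cdot,t)$ be the inverse of $r_j(\cdot,t)$. These functions are increasing and $r_j\to\tr$, so $M_j(\cdot,t)\to M(\cdot,t)$ pointwise on $J$. Their derivatives $\rho_jr^m$ are bounded on $J$, and hence converge weakly-$*$ to $\rho r^m$.

\smallskip
2. \emph{Parts {\rm(ii)} and {\rm(iii)}.} The bounds \eqref{point} and \eqref{holder} follow from uniform convergence. The bound \eqref{sob} follows from weak lower semi-continuity on bounded sets, which we then let increase. These bounds give Definition \ref{def}(ii). The second identity in \eqref{path} is the limit of
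\[
r_j(y,t)=r_j(y,0)+\int_0^tu_j(r_j(y,s),s)\,\dif s,
\]
whose integrand is dominated by a multiple of $\sigma^{-1/4}$.

\smallskip
3. \emph{Part {\rm(i)}.} On $J$, the function $\frac12u_j^2+\psi(e_j)$ converges uniformly, and $\rho_j\psi(v_j)=G(\rho_j)$ is convex in $\rho_j$. Passing to the limit in \eqref{entropy} and letting $J$ increase gives
\[
\int_{\ul r(t)}^\infty\big(\tfrac12\rho u^2+\rho\psi(e)+G(\rho)\big)r^m\dif r\le C_0 .
\]
The vacuum ball adds at most $C_0$, since $G(0)=1$ and $\ul r\le C_0$. Together with $e\le2\psi(e)+2$ and $\rho\le G(\rho)+2$, this proves \eqref{energy}.

For $t>0$, pointwise convergence gives
\[
\sup_{r\ge\ul r(t)+\eta}|\log e|\le\liminf_{j\to\infty}\sup_{\eta\le r\le j}|\log e_j|,
\]
and likewise for $|u|/\sqrt e$. So \eqref{log} and \eqref{mach} follow from Theorem \ref{thm:est}(v) and Fatou's lemma. Finally, given $\eta$, Lemma \ref{lem:path} provides $\ve$ with $\tr(\ve,\cdot)\le\ul r+\eta$ on $[0,T]$. By \eqref{point}, the left side of \eqref{mach} is therefore finite also for $\nu=0$.
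\end{proof}

\subsection{The weak forms}

It remains to prove the following lemma.

\begin{lemma}
The limit satisfies \eqref{wmass}--\eqref{wen} and \eqref{Hm1}.
\end{lemma}

\begin{proof}
1. \emph{Mass.} Let $\Phi\in C^1_{\rm c}(\R^n\times[0,T])$, $y>0$, and $\omega\in S^{n-1}$. By \eqref{path},
\[
\ddt\,\Phi(\tr(y,t)\omega,t)=(\Phi_t+\U\cdot\nabla\Phi)(\tr(y,t)\omega,t).
\]
Integrate over $t\in(t_1,t_2)$, $y>\ve$, and $\omega$. Fubini's theorem applies by \eqref{energy}. With \eqref{push} and $\rho^{(0)}=\rho$, we obtain, for every $\ve\ge0$,
\[
\int_{\R^n}\rho^{(\ve)}\Phi\,\dif\x\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{\R^n}\rho^{(\ve)}(\Phi_t+\U\cdot\nabla\Phi)\,\dif\x\dif t .
\]
The case $\ve=0$ is \eqref{wmass}. For $\ve>0$ we have $\|\rho^{(\ve)}\U\|_{L^2(\R^n)}\le C(\ve)$ by \eqref{energy} and \eqref{point}. Taking $\Phi$ independent of $t$ gives \eqref{Hm1}.

\smallskip
2. \emph{Momentum and energy.} Let $\operatorname{supp}\Phi\Subset\cF$. For large $j$, the triple $(\rho_j,\U_j,e_j)$ is a smooth solution of \eqref{CNS} near $\operatorname{supp}\Phi$, so it satisfies \eqref{wmom} and \eqref{wen} with its own data. The initial terms converge by \eqref{dataconv}.

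At any time $s>0$, every integrand is a sum of products of a uniformly convergent factor with one of $\rho_j$, $\nabla\U_j$, $\nabla e_j$. By Lemma \ref{lem:comp}, all the spatial integrals converge for each $s>0$. By Theorem \ref{thm:est}(ii)--(iii) and the Cauchy-Schwarz inequality, each of them is bounded by
\[
C_\Phi\big(1+\|\partial_ru_j\|+\|\partial_re_j\|\big),
\]
with the norms of \S\ref{sub:energy} for a suitable $\ve$ and $C_\Phi$ independent of $j$. This is bounded in $L^2(0,T)$, so the time integrals converge by Vitali's theorem. This proves \eqref{wmom} and \eqref{wen}, and with them Theorem \ref{thm:main}.
\end{proof}

\end{document}
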